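\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\PP{\mathbb P}
\def\Ql{\overline{\mathbb Q}_\ell}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Low}{Low}
\newcommand{\Flags}{\mathcal{F}\ell ags}

\begin{document}

\title[Hessenberg varieties and zero patterns]{The equivariant cohomology rings of regular nilpotent Hessenberg varieties: from Hessenberg functions to zero patterns}
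\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Harada, Horiguchi and Masuda proved that the equivariant cohomology of the flag variety surjects onto that of a type A regular nilpotent Hessenberg variety, and they found $n$ explicit relations. We remove the hypothesis that the Hessenberg function is nondecreasing, and then determine how far the theorem extends. To every zero pattern $E$ containing the upper triangle we attach a smooth variety $X(E)$, which has the equivariant cohomology of $\Hess(h)$ when $E$ is the staircase of a Hessenberg function $h$. The rational cohomology of the flag variety surjects onto that of $X(E)$ if and only if $E$ is totally balanced. In that case we present the equivariant and ordinary cohomology rings by explicit generators and relations. These rings are complete intersections exactly when $E$ comes, up to relabelling, from a function with $h(j)\ge j$, monotone or not.
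\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A type A Hessenberg variety consists of the flags in which a given operator has a prescribed staircase of zeros. This paper asks what remains of the cohomology ring in the regular nilpotent case when the zeros are placed arbitrarily below the diagonal.

For staircases the ring is well understood. Abe, Harada, Horiguchi and Masuda \cite[Theorem 2.1]{AHHM14}, \cite{AHHM19} showed, with $\Q$ coefficients, that $H^*_T(\Flags(\C^n))\to H^*_S(\Hess(h))$ is onto and that the relations are generated by $n$ explicit polynomials $f_{h(j),j}$. Abe, Horiguchi, Masuda, Murai and Sato \cite{AHMMS} described the cohomology ring in all Lie types by logarithmic derivations, and Enokizono, Horiguchi, Nagaoka and Tsuchiya \cite{EHNT} made the relations explicit. Abe and Zeng \cite{AZ} treated the Peterson variety over the integers. B\u{a}libanu and Crooks \cite{BC} studied regular Hessenberg varieties through the family over a Kostant slice, and presentations for the minimal nilpotent orbit appear in \cite{G+}. In these works the Hessenberg space is stable under a Borel subgroup, which in type A means that $h$ is nondecreasing. This hypothesis supplies a projective variety with a paving by affine spaces.

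We drop it. Flags are replaced by decompositions of $\C^n$ into lines, and the nilpotent operator is thickened to the slice of companion matrices. For a Hessenberg function neither change affects the cohomology. In general we get a noncompact variety $X(E)$, which can have odd cohomology. Our main result, Theorem~\ref{theo:main}, shows that the cohomology ring is a quotient of that of the flag variety exactly when $E$ is totally balanced, and it gives the presentation throughout this range. In particular the theorem of \cite{AHHM14} extends, with $n$ relations, to all $n!$ functions satisfying $h(j)\ge j$ (Corollary~\ref{coro:h}). The proof does not use \cite{AHHM14,AHHM19}.

The hard part is surjectivity, since we have no paving. We deduce it from a bound on weights, obtained by finding the composition factors of one perverse sheaf. Several ideas are borrowed. The use of the slice and of the Fourier transform for Hessenberg varieties is found in \cite{BC}. Reading relations off an unstable locus is standard for quiver moduli; see \cite{Fr}. The function $\mu$ in Lemma~\ref{lemm:factors} is, up to normalization, Springer's Steinberg function \cite{Sp80}, and the sheaves there are Lie algebra versions of mirabolic character sheaves \cite{FGT}. The deformation in Section~\ref{sec:converse} is analogous to the $q$-Klyachko algebra of Nadeau and Tewari \cite{NT}.

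\section{Background on zero patterns and their varieties}

Cohomology has $\Q$ coefficients unless stated otherwise, and $[n]=\{1,\dots,n\}$. A \textbf{pattern} is a subset $E\subseteq[n]\times[n]$ containing every $(i,j)$ with $i\le j$. Let $H_E$ be the space of $n\times n$ matrices vanishing outside $E$. For $B\subseteq[n]$ put
\[
\Gamma(B):=\{i\mid (i,j)\in E\text{ for some }j\in B\}\supseteq B,
\]
so that $\Gamma(j):=\Gamma(\{j\})$ is the support of column $j$. Any function $h:[n]\to[n]$ with $h(j)\ge j$ gives the pattern $E(h):=\{(i,j)\mid i\le h(j)\}$. It is a \textbf{Hessenberg function} if it is also nondecreasing.

A set $E$ of positions in a rectangular matrix is the edge set of a bipartite graph on the rows and columns. It is \textbf{totally balanced} if this graph has no induced cycle of length $6$ or more. A \textbf{matching} of a pattern $E$ is a permutation $w$ with $(w(j),j)\in E$ for all $j$, and $\per(E)$ is the number of matchings.

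Let $N$ be the regular nilpotent matrix with $Ne_1=0$ and $Ne_i=e_{i-1}$ for $i>1$. Let $\Sigma\cong\C^n$ be the set of companion matrices, that is, of matrices agreeing with $N$ outside the last row. Define
\begin{equation}
X(E):=\Big\{(L_1,\dots,L_n,C)\in(\PP^{n-1})^n\times\Sigma\ \Big|\ \C^n=\bigoplus_jL_j,\quad CL_j\subseteq\bigoplus_{i\in\Gamma(j)}L_i\ \text{ for all }j\Big\},
\end{equation}
and let $Y(E)\subseteq X(E)$ be the fiber over $C=N$.

Let $T$ be the diagonal torus and $S\subseteq T$ the subgroup of matrices $s=\mathrm{diag}(a,a^2,\dots,a^n)$ with $a\in\C^*$. Then $S$ acts on $X(E)$ by $L_j\mapsto sL_j$ and $C\mapsto asCs^{-1}$. This action contracts $\Sigma$ to $N$. The map
\[
\kappa:X(E)\to\Flags(\C^n),\qquad (L_\bullet,C)\mapsto(L_1\subset L_1\oplus L_2\subset\cdots)
\]
is $S$-equivariant. We will use the contraction principle \cite{Sp84}: if $K$ is an $S$-equivariant constructible complex on $\Sigma$ and $\iota$ is the inclusion of the point $N$, then
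\begin{equation}\label{eq:contract}
R\Gamma(\Sigma,K)\cong\iota^*K,\qquad \iota^!K\cong R\Gamma_c(\Sigma,K).
\end{equation}

\begin{lemm}\label{lemm:hess}
Let $h$ be a Hessenberg function and $\Hess(h)=\{V_\bullet\mid NV_j\subseteq V_{h(j)}\text{ for all }j\}$. Then $H^*_S(X(E(h)))\cong H^*_S(\Hess(h))$ as algebras over $H^*_T(\Flags(\C^n))$, and likewise in ordinary cohomology.
\end{lemm}

\begin{proof}
Let $X'$ be the variety of pairs $(V_\bullet,C)\in\Flags(\C^n)\times\Sigma$ with $CV_j\subseteq V_{h(j)}$ for all $j$. Since $h$ is nondecreasing, $X(E(h))\to X'$ is the bundle of all splittings of $V_\bullet$, whose fibers are affine spaces. The map $X'\to\Sigma$ is proper with fiber $\Hess(h)$ over $N$, so $H^*(X')\cong H^*(\Hess(h))$ by \eqref{eq:contract}. The maps $X(E(h))\to X'\leftarrow\Hess(h)$ are equivariant, so they also induce isomorphisms on $H_S^*$.
\end{proof}

We next write $X(E)$ as a quotient. A pair $(A,\varphi)$ of a matrix and a row vector is \textbf{observable} if the matrix $g$ with rows $\varphi,\varphi A,\dots,\varphi A^{n-1}$ is invertible. Equivalently, $\ker\varphi$ contains no nonzero $A$-invariant subspace. Let
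\[
M(E)\subseteq\A_E:=H_E\times(\C^n)^*
\]
be the open set of observable pairs. The map $(A,\varphi)\mapsto(g,gAg^{-1})$ identifies $M(E)$ with the set of $(g,C)\in GL_n\times\Sigma$ such that $g^{-1}Cg\in H_E$; its inverse takes $\varphi$ to be the first row of $g$. Setting $L_j=\C ge_j$, we get
\begin{equation}\label{eq:quotient}
X(E)=M(E)/T,\qquad\text{where $(u,s)\in T\times S$ acts by }(A,\varphi)\mapsto(a\,uAu^{-1},\ a\,\varphi u^{-1}).
\end{equation}
The line bundle $L_j$ is associated with the character $u\mapsto u_j$. In particular $X(E)$ is smooth of dimension $|E|$.

The last lemma of this section is a classical inclusion--exclusion; compare \cite{CG}.

\begin{lemm}\label{lemm:euler}
The Euler characteristic of $X(E)$ is $\per(E)$.
\end{lemm}

\begin{proof}
It equals the number of $S$-fixed points. At such a point $C=N$ and each $L_j$ is a coordinate line. Writing $L_{b_k}=\C e_k$, the fixed points are the orderings $(b_1,\dots,b_n)$ of $[n]$ with $(b_k,b_{k+1})\in E$ for all $k$.

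Let $F$ be a set of positions outside $E$. If two of them share a row or a column, then $F$ is contained neither in the set of consecutive pairs of an ordering nor in the graph of a permutation. Otherwise $F$, viewed as a directed graph on $[n]$, is a disjoint union of paths, because it lies strictly below the diagonal. Then exactly $(n-|F|)!$ orderings and $(n-|F|)!$ permutations contain $F$. Inclusion--exclusion over $F$ finishes the proof.
\end{proof}

\section{Statement of the main theorem}

Let $t\in H^2(BS)$ be the first Chern class of the character $s\mapsto a$, and let $\tau_j\in H^2_S(X(E))$ be the equivariant first Chern class of $L_j$. By the Borel presentation, the image of
\begin{equation}\label{eq:rest}
\kappa^*:H^*_T(\Flags(\C^n))\to H^*_S(X(E))
\end{equation}
is the subring generated by $\tau_1,\dots,\tau_n,t$.

Our relations are indexed by subsets. For $B\subseteq P\subseteq[n]$ and $g\in\Q[x_1,\dots,x_n,t][z]$, define
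\begin{equation}\label{eq:f}
\langle g\rangle_{P,B}:=\sum_{k\in B}g(x_k)\,(x_k-t)\,\frac{\prod_{l\in P\setminus\{k\}}(x_k-x_l-t)}{\prod_{l\in B\setminus\{k\}}(x_k-x_l)},\qquad f_{P,B}:=\langle1\rangle_{P,B}.
\end{equation}
By the residue theorem, $-t\langle g\rangle_{P,B}$ is the coefficient of $z^{-1}$ in the expansion at infinity of
\begin{equation}\label{eq:gen}
g(z)\,(z-t)\,\frac{\prod_{l\in P}(z-x_l-t)}{\prod_{l\in B}(z-x_l)}.
\end{equation}
That coefficient is a polynomial vanishing at $t=0$. So $\langle g\rangle_{P,B}$ is a polynomial, and $f_{P,B}$ is homogeneous of degree $|P|-|B|+1$. From \eqref{eq:gen} we also obtain, for $j\in B$ and $i\notin P$,
\begin{equation}\label{eq:rules}
\langle(z-x_j)g\rangle_{P,B}=\langle g\rangle_{P,B\setminus\{j\}},\qquad
\langle(z-x_i-t)g\rangle_{P,B}=\langle g\rangle_{P\cup\{i\},B}.
\end{equation}
Put
\[
I(E):=\big(f_{\Gamma(B),B}\mid\emptyset\ne B\subseteq[n]\big)\subseteq\Q[x_1,\dots,x_n,t].
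\]
Setting $t=0$ gives the ideal $\check I(E)\subseteq\Q[x_1,\dots,x_n]$ generated by
\[
\check f_{\Gamma(B),B}=\sum_{k\in B}x_k\prod_{l\in\Gamma(B)\setminus B}(x_k-x_l).
\]

\begin{theo}\label{theo:main}
For a pattern $E$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is totally balanced.
\item[(b)] The map $\kappa^*:H^*(\Flags(\C^n))\to H^*(X(E))$ is surjective.
\item[(c)] The map \eqref{eq:rest} is surjective and $H_S^*(X(E))$ is free over $\Q[t]$.
\item[(d)] $X(E)$ has no cohomology in odd degrees.
\end{enumerate}
When they hold, $x_j\mapsto\tau_j$ induces isomorphisms
\begin{equation}\label{eq:pres}
H^*_S(X(E))\cong\Q[x_1,\dots,x_n,t]/I(E),\qquad H^*(X(E))\cong\Q[x_1,\dots,x_n]/\check I(E),
\end{equation}
the first one of $\Q[t]$-algebras, and the following are equivalent to each other.
\begin{enumerate}
\item[(e)] The sets $\Gamma(1),\dots,\Gamma(n)$ are totally ordered by inclusion.
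\item[(f)] $I(E)$ is generated by $n$ elements.
\item[(g)] $H^*(X(E))$ is a Poincar\'e duality algebra.
\end{enumerate}
\end{theo}

Condition (e) says that, after a relabelling of $[n]$, every $\Gamma(j)$ is an initial segment. In other words, $E=E(h)$ for some function with $h(j)\ge j$. For these patterns the theorem takes the following form.

\begin{coro}\label{coro:h}
Let $h:[n]\to[n]$ be any function with $h(j)\ge j$. Choose a permutation $\sigma$ with $h(\sigma(1))\le\dots\le h(\sigma(n))$, and put $B_j=\{\sigma(1),\dots,\sigma(j)\}$ and $P_j=[h(\sigma(j))]$. Then \eqref{eq:rest} is surjective for $E=E(h)$, and
\[
H^*_S(X(E(h)))\cong\Q[x_1,\dots,x_n,t]/(f_{P_j,B_j}\mid1\le j\le n).
\]
\end{coro}

\begin{rema}
Corollary~\ref{coro:h} contains \cite[Theorem 2.1]{AHHM14}. Expanding \eqref{eq:gen} gives $f_{[j],[j]}=\sum_{k\le j}(x_k-kt)$. For $i>j$, write $z-x_i-t=(z-x_j)+(x_j-x_i-t)$ and apply \eqref{eq:rules} to get
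\[
f_{[i],[j]}=f_{[i-1],[j-1]}+(x_j-x_i-t)f_{[i-1],[j]}.
\]
This is the recursion defining $f_{i,j}$ in \cite{AHHM14}, so $f_{[i],[j]}=f_{i,j}$. For a Hessenberg function, take $\sigma$ to be the identity and use Lemma~\ref{lemm:hess}.
\end{rema}

The Betti numbers are given by counting invertible matrices, and the same ring computes the homology of the nilpotent fiber.

\begin{coro}\label{coro:betti}
Let $E$ be totally balanced.
\begin{enumerate}
\item If $q$ is a power of a sufficiently large prime, then
\[
\sum_i\dim H^{2i}(X(E))\,q^{-i}=\frac{|H_E(\F_q)\cap GL_n(\F_q)|}{q^{|E|}\,(1-q^{-1})^n}.
\]
\item The Borel--Moore homology $H^{BM}_*(Y(E))$ is a free module of rank one over $\Q[x_1,\dots,x_n]/\check I(E)$, where $x_j$ acts by cap product with $c_1(L_j)$.
\end{enumerate}
\end{coro}

\begin{exam}
Let $n=4$.
\begin{enumerate}
\item For the non-monotone function $h=(4,2,3,4)$, the ideal $\check I(E(h))$ is generated by $x_1+x_2+x_3+x_4$ and $x_k(x_k-x_1)$ for $k=2,3,4$.
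\item Let $E$ omit only $(2,1)$ and $(4,3)$. It is totally balanced but fails (e). The ring $H_S^*(X(E))$ is the quotient of $H^*_S(\Flags(\C^4))$ by
\[
(x_1-t)(x_1-x_3-t)(x_1-x_4-t)\quad\text{and}\quad(x_3-t)(x_3-x_1-t)(x_3-x_2-t).
\]
The even Betti numbers are $1,3,5,4,1$, so the ring is not that of any $\Hess(h)$.
\item Let $E$ omit only $(2,1)$, $(3,2)$ and $(4,3)$. Rows $2,3,4$ and columns $1,2,3$ form an induced $6$-cycle, so $X(E)$ has odd cohomology.
\end{enumerate}
\end{exam}

\section{Proof of the main theorem}

We first determine the relations among the $\tau_j$ for every pattern. We then prove (a)$\Rightarrow$(b), the converse (d)$\Rightarrow$(a), and the equivalence of (e)--(g). Throughout, $x$ stands for $x_1,\dots,x_n$.

\subsection{The relations}

For a complex variety $Z$, the mixed Hodge structure $H_m^{BM}(Z)$ has weights at least $-m$. Put $\Low(Z)=\bigoplus_mW_{-m}H_m^{BM}(Z)$. We need two standard properties.

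First, for $Z'\subseteq Z$ closed, the sequence
\begin{equation}\label{eq:low}
\Low(Z')\to\Low(Z)\to\Low(Z\setminus Z')\to0
\end{equation}
is exact, because the weight $-m$ does not occur in $H^{BM}_{m-1}(Z')$. Second, a proper surjection $\tilde Z\to Z$ induces a surjection on $\Low$. Indeed, over some nonempty smooth open subset of $Z$ the map has a finite \'etale multisection, so the claim holds there; then \eqref{eq:low} and noetherian induction give it for $Z$. Both properties pass to torus-equivariant homology, computed on the usual finite-dimensional approximations of the Borel construction. For smooth $Z$ we regard $\Low(Z)$ as a subspace of $H^*(Z)$ by Poincar\'e duality.

\begin{prop}\label{prop:rel}
For every pattern $E$, the kernel of $\Q[x,t]\to H_S^*(X(E))$ is $I(E)$. The map $\Q[x]\to H^*(X(E))$ has kernel $\check I(E)$ and image $\Low(X(E))$.
\end{prop}

\begin{proof}
We work equivariantly for $T\times S$. The same argument for $T$ alone, with $t=0$, gives the second statement. By \eqref{eq:quotient}, the map in question is the restriction from $\A_E$ to $M(E)$. The complement $\Delta=\A_E\setminus M(E)$ is the image of the proper map from
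\[
\tilde\Delta=\{(A,\varphi,L)\in\A_E\times\PP^{n-1}\mid AL\subseteq L,\ \varphi L=0\}.
\]
All of the equivariant homology $\Q[x,t]$ of $\A_E$ has lowest weight. By the two properties above, the restriction has image $\Low$, and its kernel is the pushforward of the equivariant Borel--Moore homology of $\tilde\Delta$.

For $B\neq\emptyset$ let $\C^B$ be the corresponding coordinate subspace, and let $O_B$ be the open $T$-orbit in $\PP(\C^B)$. On $\A_E\times\PP(\C^B)$ consider the bundle
\[
\mathcal V_B=\Hom\big(L,\ \C^{\Gamma(B)}/L\oplus\C\big),
\]
twisted by the character $t$. The pair $(A,\varphi)$ defines an equivariant section of it, whose zero set is the part of $\tilde\Delta$ over $\PP(\C^B)$. Let $\xi_B$ be the localized Euler class of this section, a homology class on that zero set.

If a vector $v$ has support exactly $B$, then $(A,\varphi)\mapsto(Av,\varphi v)$ maps $\A_E$ onto $\C^{\Gamma(B)}\oplus\C$. So the section is transverse over $O_B$, the part $\tilde\Delta_B$ of $\tilde\Delta$ over $O_B$ is a vector bundle on $O_B$, and $\xi_B$ restricts to its fundamental class. As $O_B$ is a single orbit, this class generates the equivariant homology of $\tilde\Delta_B$ over $\Q[x,t]$. Filtering $\tilde\Delta$ by $|B|$ and using the long exact sequences, we see that the $\xi_B$ generate the equivariant homology of $\tilde\Delta$.

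By the localization formula on $\PP(\C^B)$, the pushforward of $\xi_B$ to $\A_E$ is
\[
\int_{\PP(\C^B)}e(\mathcal V_B)=\sum_{k\in B}\frac{(t-x_k)\prod_{l\in\Gamma(B)\setminus\{k\}}(x_l-x_k+t)}{\prod_{l\in B\setminus\{k\}}(x_l-x_k)}=\pm f_{\Gamma(B),B}.\qedhere
\]
\end{proof}

\subsection{Surjectivity}

By Proposition~\ref{prop:rel}, condition (b) holds if $H^m_c(X(E))$ is pure of weight $m$ for every $m$. We measure the failure of purity by
\[
\delta(Z):=\max\{m-w\mid\text{the weight $w$ occurs in }H^m_c(Z)\},\qquad\delta(\emptyset):=-\infty.
\]
Over $\C$ we use Hodge weights. Over $\F_q$ we use the weights of Frobenius on geometric $\ell$-adic cohomology. For a scheme of finite type over the integers, the two values of $\delta$ agree in all but finitely many characteristics \cite{De}. The number $\delta$ is at most its maximum over the strata of a stratification. It is unchanged on passing to an affine space bundle, and it increases by one on taking the product with $\mathbb G_m$.

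For a set $E$ of positions in a rectangular matrix, let $Z(E,r)$ be the variety of pairs $(A,W)$, where $A$ vanishes outside $E$ and $W$ is an $r$-dimensional space of row vectors containing every row of $A$.

\begin{lemm}\label{lemm:pivot}
If $E$ is totally balanced, then $\delta(Z(E,r))\le r$.
\end{lemm}

\begin{proof}
We use induction on the number of columns; with no columns, $Z(E,r)$ is a point or empty. By the theorem of Brouwer and Kolen \cite{BK} (see also \cite{HKS}), a totally balanced matrix has a column $j$ such that the supports of the rows meeting it form a chain. List these rows as $i_1,\dots,i_s$ in increasing order of support. Let $E'$ be $E$ without column $j$, and let $\Pi$ be the hyperplane of row vectors with $j$-th entry zero.

Consider the stratum on which $A_{i_pj}$ is the first nonzero term of $A_{i_1j},\dots,A_{i_sj}$. Clear the rest of column $j$ by subtracting multiples of row $i_p$ from rows $i_{p+1},\dots,i_s$. The chain condition ensures that the result still vanishes outside $E$. Moreover $W$ is the direct sum of $W\cap\Pi$ and the span of row $i_p$. So the stratum is the product of $\mathbb G_m$, an affine space and $Z(E'',r-1)$, where $E''$ is $E'$ without row $i_p$. It has $\delta\le r$ by induction.

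On the remaining locus, column $j$ of $A$ is zero. The part with $W\subseteq\Pi$ is $Z(E',r)$. The part with $W\not\subseteq\Pi$ is an affine space bundle over $Z(E',r-1)$, via $W\mapsto W\cap\Pi$. Both have $\delta\le r$.
\end{proof}

We now relate $M(E)$ to the varieties $Z(E,r)$. Work over $\F_q$, with $V$ the standard $n$-dimensional space. Fix a nontrivial additive character $\psi$, with Artin--Schreier sheaf $\mathcal L_\psi$. We use the following facts.
\begin{enumerate}
\item[(F1)] The class of a $\Ql$-complex in the Grothendieck group is determined by its trace functions over all finite extensions of $\F_q$ \cite[\S1.1]{La}.
\item[(F2)] The Fourier--Deligne transform preserves simple perverse sheaves \cite[\S1.3]{La}. The compactly supported cohomology of a vector space with coefficients in $\mathcal L_\psi$ of a nonzero linear form is zero.
\item[(F3)] The nilpotent cone of $\mathfrak{gl}_k$ is irreducible of dimension $k^2-k$, and its intersection complex is the shifted constant sheaf \cite{Lu,BM}.
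\end{enumerate}

Let $\A=\End(V)\times V^*$, of dimension $d=n^2+n$, and let $\jmath$ be the inclusion of the observable pairs. These form the complement of a hypersurface, so $\jmath_!\Ql[d]$ is perverse \cite[4.1.3]{BBD}. Identify the dual of $\A$ with $\End(V)\times V$ by the pairing $\tr(\eta A)+\varphi v$, and write $\mathcal L$ for $\mathcal L_\psi$ of this pairing. For $0\le k\le n$ put
\[
\Omega'_k=\{(U,\eta,v)\mid U\subseteq V,\ \dim U=k,\ \im\eta\subseteq U,\ v\in U\},
\]
and let $\Omega_k\subseteq\Omega'_k$ be the locus where $\eta$ is nilpotent, or equivalently where $\eta|_U$ is nilpotent. Its dimension is $d_k=2nk-k^2$. With $\mathrm{pr}:\Omega_k\times\A\to\A$ the projection, define
\[
\mathcal P_k:=R\,\mathrm{pr}_!\,\mathcal L\,[d+d_k]\big(kn-\tbinom k2\big).
\]

\begin{lemm}\label{lemm:factors}
The $\mathcal P_k$ are simple perverse sheaves, and $\mathcal P_0,\dots,\mathcal P_n$ are the composition factors of $\jmath_!\Ql[d]$.
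\end{lemm}

\begin{proof}
Let $\rho:\Omega_k\to\End(V)\times V$ be the proper map forgetting $U$. Up to a Tate twist, $\mathcal P_k$ is the Fourier transform of $R\rho_*\Ql[d_k]$. The variety $\Omega_k$ is locally the product of a smooth variety and the nilpotent cone of $\mathfrak{gl}_k$. By (F3) it is irreducible, and $R\rho_*\Ql[d_k]$ is self-dual up to twist.

The locus in the image of $\rho$ where $\im\eta$ and $v$ span a space of dimension $i$ has dimension at most $d_i$. The fibers over it are Grassmannians of dimension $(k-i)(n-k)$. The map $\rho$ is an isomorphism over the nonempty open locus $i=k$, and for $i<k$ we have
\[
d_k-d_i=(k-i)(2n-k-i)>2(k-i)(n-k).
\]
So $\rho$ is small, and $R\rho_*\Ql[d_k]$ is the intersection complex of its image. By (F2), $\mathcal P_k$ is simple and perverse.

We now compare trace functions; the computation is the same over every finite extension of $\F_q$. For an endomorphism $A$ of a $k$-dimensional space $U$, put
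\[
\mu(A)=(-1)^kq^{-\binom k2}\sum_{\nu\in\End(U)\text{ nilpotent}}\psi(\tr\nu A).
\]
In the trace of $\mathcal P_k$ at $(A,\varphi)$, fix $U$ and $\nu=\eta|_U$. The sum over $v$ and $\eta$ vanishes unless $\varphi U=0$ and $AU\subseteq U$, and then it equals $q^{k+k(n-k)}\psi(\tr(\nu A|_U))$. Hence the traces of $\mathcal P_0,\dots,\mathcal P_n$ add up to
\[
(-1)^d\sum_{U\subseteq Q,\ AU\subseteq U}\mu(A|_U),
\]
where $Q$ is the largest $A$-invariant subspace of $\ker\varphi$. The sum is $1$ if $Q=0$. By (F1), it remains to show that it vanishes when $m=\dim Q>0$.

Regard the sum as a function of $A\in\End(Q)$, multiply it by $\psi(-\tr\eta A)$, and sum over $A$. For fixed $U$ of dimension $k$, the endomorphisms preserving $U$ form a space of dimension $m^2-k(m-k)$. The linear form $\tr(\nu A|_U)-\tr(\eta A)$ vanishes on this space exactly when $\im\eta\subseteq U$ and $\eta|_U=\nu$. So the result is zero unless $\eta$ is nilpotent. If $\eta$ is nilpotent of corank $c\ge1$, then with $i=m-k$ the result is
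\[
\sum_{U\supseteq\im\eta}(-1)^kq^{m^2-k(m-k)-\binom k2}
=(-1)^mq^{m^2-\binom m2}\sum_{i=0}^c(-1)^iq^{\binom i2}\binom ci_q=0,
\]
by the $q$-binomial theorem. All Fourier coefficients of the function vanish, so it is zero.
\end{proof}

\begin{lemm}\label{lemm:restrict}
For every pattern $E$ there are Frobenius-equivariant isomorphisms
\[
H_c^{m-d}(\A_E,\mathcal P_k)\cong H_c^{m-k^2-2n}\big(Z(E,n-k)\big)\big(-\tbinom k2-n\big).
\]
\end{lemm}

\begin{proof}
By base change, the left side is $H_c^{m+d_k}(\Omega_k\times\A_E,\mathcal L)(kn-\binom k2)$. Since $H_E$ contains the upper triangular matrices, any $\eta$ with $\tr(\eta H_E)=0$ is strictly upper triangular, hence nilpotent. So at each point of $\Omega_k'\setminus\Omega_k$ the pairing is a nonzero linear form on $\A_E$. By (F2) we may replace $\Omega_k$ by $\Omega'_k$ without changing the cohomology.

Now integrate first over $(\eta,v)\in\Hom(V,U)\times U$, a space of dimension $k(n+1)$. The pairing vanishes on it exactly when $AU=0$ and $\varphi U=0$. The variety of such triples $(U,A,\varphi)$ is a vector bundle of rank $n-k$ over $Z(E,n-k)$, with $W$ the annihilator of $U$. These two steps lower the degree by $2(kn+n)$ and twist by $-(kn+n)$, which gives the formula.
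\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) and of \eqref{eq:pres}]
Assume (a). By Lemma~\ref{lemm:factors}, each weight $w$ of $H^m_c(M(E))$ over $\F_q$ occurs in some $H_c^{m-d}(\A_E,\mathcal P_k)$. By Lemma~\ref{lemm:restrict}, the weight $w'=w-k(k-1)-2n$ then occurs in degree $m'=m-k^2-2n$ for $Z(E,n-k)$. Lemma~\ref{lemm:pivot} gives
\[
m-w=(m'-w')+k\le(n-k)+k=n.
\]
So $\delta(M(E))\le n$ over every finite field, and hence over $\C$.

If $Z^\circ\to Z$ is a principal $\C^*$-bundle, then $\delta(Z^\circ)\ge\delta(Z)+1$. To see this, take a weight $w$ of $H_c^m(Z)$ with $m-w=\delta(Z)$ and $m$ minimal. In the Gysin sequence
\[
H_c^{m-2}(Z)(-1)\to H_c^m(Z)\to H_c^{m+1}(Z^\circ),
\]
the weight $w$ does not occur on the left, so it occurs on the right. Since $M(E)\to X(E)$ is a tower of $n$ such bundles, we get $\delta(X(E))\le0$. Thus each $H^m_c(X(E))$ is pure of weight $m$, and Proposition~\ref{prop:rel} gives (b).

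The Leray--Hirsch theorem gives (b)$\Rightarrow$(c). Under (c), the Gysin sequence shows that $H^*(X(E))=H^*_S(X(E))/(t)$, and this ring is concentrated in even degrees; so (d) holds. Finally, (b), (c) and Proposition~\ref{prop:rel} give \eqref{eq:pres}.
\end{proof}

\subsection{The converse}\label{sec:converse}

We deform $\check I(E)$ to a linear section of an arrangement of subspaces. In $\C[x_1,\dots,x_n,y_1,\dots,y_n]$, let $g_B$ be the sum of the residues at finite $z$ of
\begin{equation}\label{eq:gB}
\prod_{l\in\Gamma(B)}(z-y_l)\Big/\prod_{k\in B}(z-x_k).
\end{equation}
Put $R=\C[x,y]/(g_B\mid B\neq\emptyset)$. For a matching $w$, let $\Lambda_w$ be the $n$-dimensional subspace defined by $x_j=y_{w(j)}$ for all $j$.

\begin{lemm}\label{lemm:hall}
The common zero set of the $g_B$ is the union of the $\Lambda_w$ over the matchings $w$ of $E$.
\end{lemm}

\begin{proof}
On $\Lambda_w$ the function \eqref{eq:gB} is a polynomial in $z$, so $g_B=0$. Conversely, let $(x,y)$ be a common zero and let $\gamma\in\C$. Suppose that $B\subseteq\{j\mid x_j=\gamma\}$ is minimal such that fewer than $|B|$ elements $l\in\Gamma(B)$ have $y_l=\gamma$. By minimality, exactly $|B|-1$ do. Then \eqref{eq:gB} has just one finite pole, which is simple, so $g_B\neq0$. Hence no such $B$ exists. Hall's marriage theorem, applied for each $\gamma$, gives a matching $w$ with $(x,y)\in\Lambda_w$.
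\end{proof}

\begin{lemm}\label{lemm:CM}
If (d) holds, then $R$ is reduced and Cohen--Macaulay. If (g) holds as well, then $R$ is Gorenstein.
\end{lemm}

\begin{proof}
For a parameter $c$, the polynomial $g_B(x,cx)$ is divisible by $1-c$, with quotient
\[
\sum_{k\in B}x_k\,\frac{\prod_{l\in\Gamma(B)\setminus\{k\}}(x_k-cx_l)}{\prod_{l\in B\setminus\{k\}}(x_k-x_l)}.
\]
Let $R_c$ be the quotient of $\C[x]$ by these polynomials. Then $R_1=\C[x]/\check I(E)$, and $R_c=R/(y_j-cx_j\mid j\in[n])$ for $c\ne1$.

By Proposition~\ref{prop:rel}, $R_1$ is a subring of $H^*(X(E);\C)$, which has dimension $\per(E)$ by (d) and Lemma~\ref{lemm:euler}. Choose a general $c$ that is not a root of unity. Semicontinuity in each degree gives $\dim_\C R_c\le\dim_\C R_1$. By Lemma~\ref{lemm:hall}, the ring $R$ has $\per(E)$ irreducible components, all linear of dimension $n$, and the $y_j-cx_j$ are a linear system of parameters. Writing $e(R)$ for the multiplicity, we obtain
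\[
\per(E)\le e(R)\le\dim_\C R_c\le\dim_\C R_1\le\per(E).
\]
So equality holds throughout. The second equality says that $R$ is Cohen--Macaulay \cite[\S4.7]{BH}. The first says that $R$ is generically reduced, so it is reduced.

The last equality gives $R_1=H^*(X(E);\C)$, and the third shows that the family $R_c$ is flat near $c=1$. Poincar\'e duality is an open condition in such a family. So under (g), the ring $R_c$ is Gorenstein for general $c$. It is the quotient of $R$ by a regular sequence, so $R$ is Gorenstein.
\end{proof}

\begin{lemm}\label{lemm:extend}
Let $I,J\subseteq[n]$, and suppose that there is a bijection $\beta:J\to I$ with $(\beta(j),j)\notin E$ for all $j\in J$. Then there is a bijection $w:[n]\setminus J\to[n]\setminus I$ with $(w(j),j)\in E$ for all $j\notin J$.
\end{lemm}

\begin{proof}
We have $\beta(j)>j$, so $|I\cap[m]|\le|J\cap[m]|$ for every $m$. The increasing bijection $w:[n]\setminus J\to[n]\setminus I$ therefore satisfies $w(j)\le j$.
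\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(a)]
Suppose that rows $I$ and columns $J$ form an induced cycle of length $2k\ge6$. The positions of $I\times J$ outside $E$ form a regular bipartite graph of degree $k-2\ge1$, which has a perfect matching. So Lemma~\ref{lemm:extend} gives a bijection $w:[n]\setminus J\to[n]\setminus I$ inside $E$.

Choose a point with $x_j=y_i=0$ for $j\in J$ and $i\in I$, and with the numbers $x_j=y_{w(j)}$, for $j\notin J$, distinct and nonzero. The components of $\operatorname{Spec}R$ through this point correspond to the extensions of $w$ to a matching. There are exactly two, one for each perfect matching of the cycle. They differ by a $k$-cycle, so the two components meet in codimension $k-1\ge2$. But a Cohen--Macaulay local ring is connected in codimension one \cite{Ha}. This contradicts Lemma~\ref{lemm:CM}.
\end{proof}

\subsection{Complete intersections}

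\begin{proof}[Proof of Corollary~\ref{coro:h} and of (e)$\Rightarrow$(f)$\Rightarrow$(g)]
Two columns of an induced cycle of length at least $6$ have incomparable supports, so $E(h)$ is totally balanced. It remains to show that $I(E(h))$ equals the ideal $I'$ generated by the $f_{P_j,B_j}$. Since $P_j=\Gamma(B_j)$, we have $I'\subseteq I(E(h))$.

We claim that $\langle g\rangle_{P_j,B_j}\in I'$ for all $g$ and $j$. Put $B_0=P_0=\emptyset$, so that the case $j=0$ is trivial. Write $g=g(x_{\sigma(j)})+(z-x_{\sigma(j)})g_1$. By \eqref{eq:rules},
\[
\langle g\rangle_{P_j,B_j}=g(x_{\sigma(j)})\,f_{P_j,B_j}+\Big\langle g_1\prod_{i\in P_j\setminus P_{j-1}}(z-x_i-t)\Big\rangle_{P_{j-1},B_{j-1}},
\]
and the claim follows by induction. Given $B\neq\emptyset$, take $j$ minimal with $B\subseteq B_j$. Then $\Gamma(B)=P_j$, and $f_{\Gamma(B),B}=\langle\prod_{l\in B_j\setminus B}(z-x_l)\rangle_{P_j,B_j}$ lies in $I'$. This proves the corollary, and (e)$\Rightarrow$(f) follows by relabelling. Under (f), the ring $H^*(X(E))$ is an Artinian complete intersection, so (g) holds.
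\end{proof}

\begin{proof}[Proof of (g)$\Rightarrow$(e)]
By Lemma~\ref{lemm:CM}, $R$ is reduced and Gorenstein; write its canonical module as $R(s-n)$. Call a pair $\{j,l\}$ a \emph{switch} of a matching $w$ if exchanging $w(j)$ and $w(l)$ gives another matching. We first show that every matching has exactly $s$ switches (compare \cite{BDV}).

Let $\mathfrak p_w\subseteq R$ be the prime of $\Lambda_w$. The module $\Hom_R(R/\mathfrak p_w,R(s-n))$ is the canonical module $(R/\mathfrak p_w)(-n)$ of the polynomial ring $R/\mathfrak p_w$. So the ideal $(0:\mathfrak p_w)=\bigcap_{w'\neq w}\mathfrak p_{w'}$ is generated by one element of degree $s$. Thus $\Lambda_w$ meets the union of the other components, scheme-theoretically, in a hypersurface of degree $s$. Now $\Lambda_w\cap\Lambda_{w'}$ has codimension one in $\Lambda_w$ exactly when $w'$ is obtained from $w$ by a switch $\{j,l\}$, and it is then the reduced hyperplane $x_j=x_l$. Different switches give different hyperplanes. Hence $w$ has $s$ switches.

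Let $D$ be the complement of $E$. Each $(i,l)\in D$ prevents $\{w^{-1}(i),l\}$ from being a switch, and every non-switch arises in this way from one or two elements of $D$. Therefore
\[
s=\tbinom n2-|D|+b(w),
\]
where $b(w)$ counts the pairs $\{j,l\}$ with both $(w(j),l)$ and $(w(l),j)$ in $D$. The identity matching has $b=0$, since $D$ lies below the diagonal. So $b(w)=0$ for every matching.

If (e) fails, there are $i\in\Gamma(j)\setminus\Gamma(l)$ and $k\in\Gamma(l)\setminus\Gamma(j)$ for some $j,l$. Lemma~\ref{lemm:extend}, applied to $I=\{i,k\}$ and $J=\{j,l\}$, gives a matching with $w(j)=i$ and $w(l)=k$. It has $b(w)\ge1$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\subsection{Betti numbers and the nilpotent fiber}

\begin{proof}[Proof of Corollary~\ref{coro:betti}]
(1) Taking traces in Lemmas~\ref{lemm:factors} and~\ref{lemm:restrict}, and then using the $q$-binomial theorem, we get
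\[
|M(E)(\F_q)|=q^n\sum_{A\in H_E(\F_q)}\ \sum_{U\subseteq\ker A}(-1)^{\dim U}q^{\binom{\dim U}2}=q^n\,|H_E(\F_q)\cap GL_n(\F_q)|.
\]
By (b) and generic base change, the cohomology of $X(E)$ in large characteristic is generated by first Chern classes and has the same Betti numbers as over $\C$. So $|X(E)(\F_q)|=\sum_i\dim H^{2i}(X(E))\,q^{|E|-i}$. This number equals $|M(E)(\F_q)|/(q-1)^n$, and (1) follows.

(2) We show that the Gysin map $H^*(X(E))=H_*^{BM}(X(E))\to H^{BM}_*(Y(E))$, which is $H^*(X(E))$-linear, is bijective. Let $\pi:GL_n\times_TH_E\to\mathfrak{gl}_n$ be the action map and put $K=R\pi_!\Q$. Then $\pi^{-1}(\Sigma)=X(E)$. By base change and \eqref{eq:contract}, the dual of the Gysin map is the natural map
\begin{equation}\label{eq:gysin}
\iota^*K'\otimes\iota^!\Q\to\iota^!K'
\end{equation}
for $K'=K|_\Sigma$.

Up to shift, the Fourier--Sato transform of $K$ is the direct image with compact support of the constant sheaf on $GL_n\times_TH_E^\perp$. It is equivariant and supported on the nilpotent cone. By Springer theory for $GL_n$ \cite{BM,Br}, every simple equivariant perverse sheaf on that cone is the Fourier transform of a summand of the Grothendieck--Springer sheaf $\mathcal G$. So $K$ is a successive extension of shifted summands of $\mathcal G$, and it suffices to check \eqref{eq:gysin} for $K'=\mathcal G|_\Sigma$.

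Companion matrices are regular, so $\mathcal G|_\Sigma$ is a shift of $p_*\Q$, where $p:\C^n\to\C^n/S_n\cong\Sigma$ is the quotient map. Since $p^{-1}(N)$ is one point, $\iota^*p_*\Q$ and $\iota^!p_*\Q$ are one-dimensional. Both therefore come from the constant summand of $p_*\Q$, for which \eqref{eq:gysin} is an isomorphism.
\end{proof}

\section{Open questions}

Three questions are left open by these arguments.

\begin{itemize}
\item For the fiber $Y(E)$ we have computed Borel--Moore homology, but not ordinary cohomology. Corollary~\ref{coro:betti}(2) implies that $H^*(X(E))\to H^*(Y(E))$ is injective for totally balanced $E$. For the pattern of a Hessenberg function it is bijective, since $Y(E(h))$ is then an affine space bundle over $\Hess(h)$. Is it bijective for every function $h$ with $h(j)\geq j$?
\item Proposition~\ref{prop:rel} describes the image of \eqref{eq:rest} for every pattern. We have not determined when \eqref{eq:rest} is surjective if $H_S^*(X(E))$ is allowed to have $t$-torsion.
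\item Using a Kostant slice, one can define $X(E)$ for any torus-stable subspace of a reductive Lie algebra that contains a Borel subalgebra. What replaces total balance outside type A?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AHHM14} H. Abe, M. Harada, T. Horiguchi and M. Masuda, \emph{The equivariant cohomology rings of regular nilpotent Hessenberg varieties in Lie type A: a research announcement}, arXiv:1411.3065.
\bibitem{AHHM19} H. Abe, M. Harada, T. Horiguchi and M. Masuda, \emph{The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A}, Int. Math. Res. Not. (2019); arXiv:1512.09072.
\bibitem{AZ} H. Abe and H. Zeng, \emph{The integral cohomology rings of Peterson varieties in type A}, arXiv:2203.02629.
\bibitem{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai and T. Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. 764 (2020).
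\bibitem{BC} A. B\u{a}libanu and P. Crooks, \emph{Perverse sheaves and the cohomology of regular Hessenberg varieties}, Transform. Groups.
\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{BDV} B. Benedetti, M. Di Marca and M. Varbaro, \emph{Regularity of line configurations}, J. Pure Appl. Algebra 222 (2018).
\bibitem{BM} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
\bibitem{BK} A. E. Brouwer and A. Kolen, \emph{A super-balanced hypergraph has a nest point}, Mathematisch Centrum report, Amsterdam, 1980.
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{Br} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).
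\bibitem{CG} F. Chung and R. Graham, \emph{On the cover polynomial of a digraph}, J. Combin. Theory Ser. B 65 (1995).
\bibitem{De} P. Deligne, \emph{Poids dans la cohomologie des vari\'et\'es alg\'ebriques}, Proc. ICM (Vancouver, 1974), vol. 1.
\bibitem{EHNT} M. Enokizono, T. Horiguchi, T. Nagaoka and A. Tsuchiya, \emph{Uniform bases for ideal arrangements}, arXiv preprint, 2019.
\bibitem{FGT} M. Finkelberg, V. Ginzburg and R. Travkin, \emph{Mirabolic affine Grassmannian and character sheaves}, arXiv:0802.1652.
\bibitem{Fr} H. Franzen, \emph{Chow rings of fine quiver moduli are tautologically presented}, Math. Z. 279 (2015).
\bibitem{G+} G. Gaggero, M. Harada, H. Nardone, B. Nasserden, J. Rajchgot, L. Seccia and A. Van Tuyl, \emph{Presentations of the cohomology ring of Hessenberg varieties for the minimal nilpotent orbit in type A}, arXiv:2611.26246.
\bibitem{Ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).
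\bibitem{HKS} A. J. Hoffman, A. Kolen and M. Sakarovitch, \emph{Totally-balanced and greedy matrices}, SIAM J. Algebraic Discrete Methods 6 (1985).
\bibitem{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem{Lu} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981).
\bibitem{NT} P. Nadeau and V. Tewari, \emph{A $q$-deformation of an algebra of Klyachko and Macdonald's reduced word identity}, arXiv preprint, 2021.
\bibitem{Sp80} T. A. Springer, \emph{The Steinberg function of a finite Lie algebra}, Invent. Math. 58 (1980).
\bibitem{Sp84} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).
\end{thebibliography}

\end{document}
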